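\documentclass[reqno]{amsart}
\usepackage[margin=3cm,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cross}{cr}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Db}{\mathcal{D}^b}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\arc}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{Introthm}{Theorem}
\renewcommand{\theIntrothm}{\Alph{Introthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Equivalences of surface-like categories]{On equivalences of surface-like categories and dimensions of morphism spaces}
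\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Opper proved that a triangle equivalence between surface-like categories, such as bounded derived categories of gentle algebras, is realised by a diffeomorphism of the model surfaces which preserves orientations, marked points and line fields. We give a short proof which only uses that the equivalence preserves the dimensions of morphism spaces. It needs neither the rigidity of arc complexes nor the geometric description of compositions and mapping cones. We deduce the derived equivalence classification of gentle algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent The bounded derived category of a gentle algebra can be drawn on a surface. Indecomposable objects correspond to curves with local systems, morphisms correspond to intersections, and degrees are governed by a line field \cite{HKK,LP,OPS}. Opper \cite{Op19} turned this dictionary into a list of axioms and called a triangulated category \textit{surface-like} if it satisfies them. The central theorem of that paper says that equivalences between such categories come from the surfaces. The purpose of this note is to give a short proof of it.\medskip

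\noindent Write $\gamma_X$ for the curve of an indecomposable object $X$. Let $\simeq_{\ast}$ be the equivalence relation generated by homotopy and by the following rule: if a boundary component has a single marked point and the loop around it has winding number zero, then this loop is identified with the arcs which run along the component (see Remark \ref{RemarkRelation}).

\begin{Introthm}[{\cite[Theorem A]{Op19}}]\label{TheoremA}
Let $\F$ and $\F'$ be surface-like categories with models $(S,\eta)$ and $(S',\eta')$. For every triangle equivalence $T\colon \F\to\F'$ there is an orientation preserving diffeomorphism $\Psi(T)\colon S\to S'$ of marked surfaces with the following properties.
\begin{enumerate}
\item The image of $\eta$ under $\Psi(T)$ is homotopic to $\eta'$.
\item We have $\Psi(T)(\gamma_X)\simeq_{\ast}\gamma_{TX}$ for every indecomposable object $X\in\F$.
\end{enumerate}
It is unique up to isotopy unless $S$ is an unpunctured disc or annulus with two marked points.
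\end{Introthm}

\noindent In \cite{Op19}, the diffeomorphism is obtained from Disarlo's rigidity theorem for arc complexes \cite{Disarlo}. To apply that theorem and to pass from simple arcs to all curves, the paper develops Auslander--Reiten triangles for arcs, interior, pure and arrow morphisms, and characteristic sequences of morphisms. The later treatment of Fukaya categories and graded gentle algebras in \cite{Op25} also goes through arc complexes. The proofs of derived invariance of the surface in \cite{APS,JSW} rely on tilting or silting objects, which the axioms of a surface-like category do not provide.\medskip

\noindent Our proof works with the numbers $d(X,Y)=\dim\Hom^*(X,Y)$ instead of morphisms. These numbers determine a formal sum of curves, up to the ambiguity behind $\simeq_{\ast}$ (Proposition \ref{PropositionCurrents}). We use this fact three times.
\begin{itemize}
\item The sum of all boundary segments meets every arc with ends on the boundary twice. Hence $T$ matches the marked points on the boundary.
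\item A four-term sum of arcs detects a given arc. Hence $T$ acts on the ends of arcs, and it preserves their linear order at each marked point. This produces the diffeomorphism, which agrees with $T$ on arcs because a finite linearly ordered set has no symmetries.
\item All remaining curves are determined by their intersection numbers with these arcs.
\end{itemize}
Degrees of morphisms enter only at the end, to compare the line fields. The axioms on compositions and mapping cones are never used in the proof of Theorem \ref{TheoremA}.\medskip

\noindent We also recover the classification of gentle algebras of arbitrary global dimension, which was found independently in \cite{APS} and \cite{Op19}, building on \cite{LP}.

\begin{Introthm}\label{TheoremB}
Two gentle algebras $A$ and $B$ are derived equivalent if and only if some orientation preserving diffeomorphism $S_A\to S_B$ of their marked surfaces maps $\eta_A$ to a line field homotopic to $\eta_B$.
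\end{Introthm}

\noindent Several ingredients have classical counterparts. Formula \eqref{EquationBox} is a discrete form of the cross-ratio formula by which Otal recovers a geodesic current from intersection numbers \cite{Otal}; compare also the split decomposition of metrics \cite{BD}. Formula \eqref{EquationMesh} is a geometric form of the duality between indecomposable objects and Auslander--Reiten relations \cite{BP,Webb}. The order on ends is the Nielsen--Thurston order \cite{SW}. Gluing a diffeomorphism from matching systems of arcs is as in \cite{APS}. From \cite{Op19} we take the ideas of probing objects with boundary segments and of reading winding numbers off closed arcs. The tilting object in Section \ref{SectionGentle} is that of \cite{APS,Op19}. No result of \cite{Op19} is used.\bigskip

\noindent\textbf{Structure of the paper.} Section \ref{SectionPreliminaries} fixes notation for curves. Section \ref{SectionCategories} states the axioms which we need and shows what the numbers $d(X,Y)$ detect. The diffeomorphism is constructed in Section \ref{SectionConstruction}, and the proof of Theorem \ref{TheoremA} is completed in Section \ref{SectionProperties}. Section \ref{SectionGentle} proves Theorem \ref{TheoremB}.

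\section*{Conventions}

\noindent Categories and functors are linear over an algebraically closed field. Surfaces and algebras are connected. We write $\Hom^*(X,Y)=\bigoplus_{i\in\Z}\Hom(X,Y[i])$ and denote the Kronecker symbol by $\delta_{X,Y}$.

\section{Preliminaries}\label{SectionPreliminaries}

\noindent This section collects standard facts on curves and line fields. General references are \cite{FM} for the former and \cite{HKK,LP} for the latter.

\subsection{Marked surfaces}
A \textbf{marked surface} is a compact, oriented, smooth surface $S$ with non-empty boundary, together with a finite set $M\subset\partial S$ which meets every boundary component and a finite set $P$ of interior points, the \textbf{punctures}. A \textbf{curve} is an arc with end points in $M\cup P$ or a primitive loop. Curves are unoriented and not contractible, their interiors avoid $M\cup P$, and we identify homotopic curves. An arc is \textbf{finite} if both end points lie in $M$.

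Orient $\partial S$ so that $S$ lies to its left, and let $m^+$ and $m^-$ be the successor and predecessor of $m\in M$. The \textbf{boundary segment} $s_m$ runs from $m^-$ to $m$. We call $m$ \textbf{solitary} if $m^-=m$. In this case $\ell_m$ denotes the loop around the boundary component of $m$, and $s_m^n$, for $n\geq1$, denotes the arc which runs $n$ times along this component.

Three surfaces are called \textbf{small}: the unpunctured discs with $|M|=1$ and $|M|=2$, called the \textbf{monogon} and the \textbf{bigon}, and the once-punctured monogon. The \textbf{Kronecker annulus} is the unpunctured annulus with $|M|=2$. It is the only surface on which $\ell_{m_1}=\ell_{m_2}$ for some $m_1\neq m_2$.

\begin{definition}
A finite arc is \textbf{ordinary} if $S$ is not small and the arc is not of the form $s_m^n$ with $m$ solitary.
\end{definition}

\noindent If $S$ is not small, every $m\in M$ is an end point of an ordinary arc.

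\subsection{Lifts and ends}\label{SectionLifts}
Suppose that $S$ is neither the monogon nor the bigon. Triangulating $S$ and gluing ideal triangles without shear gives a hyperbolic structure on $S\setminus(M\cup P)$. The torsion-free discrete group $G=\pi_1(S\setminus P)$ acts on the oriented circle at infinity $C$, and the marked points lift to points of $C$. The lifts of $M$ form a set $\Mt$ on which $G$ acts freely. Each $a\in\Mt$ has neighbours $a^{\pm}\in\Mt$, with no point of $\Mt$ between $a$ and $a^+$. Every point of the closure of $\Mt$ lies in $\Mt$ or is a limit of $\Mt$ from both sides.

By a \textbf{lift} of a curve we mean the pair of end points in $C$ of a lift of its geodesic representative. These points lie in the closure of $\Mt$. A loop around a puncture has no lifts, and every other curve is determined by any one of its lifts. For distinct $a,b\in\Mt$, let $\arc{a,b}$ be the finite arc with lift $\{a,b\}$. In formal sums of curves we put $\arc{a,a}=0$. We write
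\[\tau\arc{a,b}=\arc{a^-,b^-}.\]
For arcs $X$ and $Y$, let $\cross(X,Y)$ be the number of lifts of $Y$ which cross a fixed lift of $X$. A common end point is not a crossing.

The \textbf{line} of $a\in\Mt$ consists of $a$ and its iterated neighbours. It is \textbf{solitary} if it lies over a solitary point. Thus the arcs $s_m^n$ are those $\arc{a,b}$ for which $a$ and $b$ lie on the same solitary line. Unless $S$ is an unpunctured disc, the stabiliser of a line is generated by an element $t$ which moves it forwards, and the line is the intersection of $\Mt$ with one component of $C\setminus\operatorname{Fix}(t)$. We call the closure $J$ of this component the \textbf{interval} of the line. Intervals of distinct lines have disjoint interiors, and $gJ\cap J=\emptyset$ if $g\in G$ is not a power of $t$. The element $t$ is hyperbolic unless $S$ is a once-punctured disc.

An \textbf{end} of an arc at $m\in M$ is the $G$-orbit of an ordered pair $(a,b)$, where $\{a,b\}$ is a lift of the arc and $a$ lies over $m$. The ends of all arcs at $m$ are linearly ordered: we write $(a,b)<(a,z)$ if $b$ comes before $z$ when one goes around $C$ starting from $a$. This is the counter-clockwise order of the geodesics at $m$. Ends at different points are incomparable. We write $e_m(X)$ for the number of ends of $X$ at $m$.

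\subsection{Line fields}\label{SectionLineFields}
The angle between two line fields on $S\setminus P$ is a map to $\mathbb{R}/\pi\Z$. It defines a class $\kappa\in H^1(S\setminus P;\Z)$, which vanishes if and only if the line fields are homotopic. A \textbf{grading} of a curve is a continuous real lift of the angle between its tangent and the line field. Every arc has a grading, and a loop has one if and only if its winding number is zero. The \textbf{degree} of an oriented intersection is computed from the difference of the two gradings and the angle between the curves.

Consequently, if the line field is changed by $\kappa$, the winding number of a loop $\gamma$ changes by $\pm\kappa(\gamma)$. The same holds for the degree of the corner between the two ends of a closed finite arc $\gamma$.

\section{Surface-like categories}\label{SectionCategories}

\noindent In this section we show that the dimensions of morphism spaces determine sums of curves and single out the ordinary arcs.

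\subsection{The axioms}
Let $\F$ be a Krull--Schmidt triangulated category and let $\eta$ be a line field on a marked surface $S$. If $\F$ is surface-like with model $(S,\eta)$, then the following hold. They are contained in parts 1), 2) and 5) of the definition in \cite[Section 2]{Op19}, and we assume nothing else.

\begin{enumerate}
\setlength\itemsep{0.5em}
\item[(S1)] Isomorphism classes of indecomposable objects correspond bijectively, and compatibly with the shift, to graded curves with an indecomposable local system. We write $\gamma_X$ for the curve of $X$ and $\rk X$ for the rank of its local system, which is $1$ for arcs.

\item[(S2)] Let $X$ and $Y$ have rank $1$, and let at least one of $\gamma_X,\gamma_Y$ be an arc. Put the curves in minimal position, using two copies if they coincide. Then $\Hom^*(X,Y)$ has a basis with one element of degree $\deg p$ for each oriented intersection $p\notin P$ from $\gamma_X$ to $\gamma_Y$, and infinitely many elements for each common puncture. Here an interior intersection counts in both directions, and a boundary intersection is oriented from the smaller end to the larger one.

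\item[(S3)] Every indecomposable object on a loop belongs to a sequence $X_1,X_2,\dots$ of indecomposable objects on that loop, with $\rk X_n=n$ and Auslander--Reiten triangles
\[X_n\longrightarrow X_{n-1}\oplus X_{n+1}\longrightarrow X_n\stackrel{h}{\longrightarrow}X_n[1],\qquad X_0=0.\]
\end{enumerate}

\noindent From now on, an \textbf{object} is an indecomposable object considered up to isomorphism and shift. We identify each arc with the unique object it carries and call the other objects \textbf{loop objects}. We put
\[d(X,Y)=\dim\Hom^*(X,Y)\in\mathbb{N}\cup\{\infty\},\]
and extend finite values of $d$ linearly to formal sums.

\subsection{Dimensions as intersection numbers}
Until Lemma \ref{LemmaOrdinary}, we assume that $S$ is neither the monogon nor the bigon. Geodesics are in minimal position. So if $X$ and $Y$ are arcs and one of them is finite, (S2) reads
\begin{equation}\label{EquationDimension}
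d(X,Y)=\cross(X,Y)+\#\{(x,y)\mid x\text{ an end of }X,\ y\text{ an end of }Y,\ x<y\}+\delta_{X,Y}.
\end{equation}
The last term arises because two parallel copies of an arc bound a bigon, exactly one of whose corners is oriented from the first copy to the second.

For a finite arc $\arc{a,b}$ and any curve $\gamma$, define
\[\iota(\arc{a,b},\gamma)=\#\{\text{lifts of $\gamma$ with exactly one end point in the interval }[a,b)\subset C\}.\]
This number is finite and symmetric in $a$ and $b$. We extend $\iota$ bilinearly.

\begin{lem}\label{LemmaCounting}
Let $\beta=\arc{a,b}$ be a finite arc and let $Y$ be any arc.
\begin{enumerate}
\item We have $d(\beta,Y)=\iota(\beta,Y)$, and $d(Y,\beta)$ is the number of lifts of $Y$ with exactly one end point in $(a,b]$. In particular,
\[d(\beta,Y)=d(Y,\tau\beta)\qquad\text{and}\qquad d(Y,s_m)=e_m(Y).\]
\item If $X$ is a loop object, then $d(X,Z)=d(Z,X)$ for all objects $Z$, and $d(Y,X)$ is $\rk X$ times the minimal number of intersections of $Y$ with $\gamma_X$. In particular, $d(\beta,X)=\rk X\cdot\iota(\beta,\gamma_X)$.
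\end{enumerate}
\end{lem}

\begin{proof}
(1) A lift of $Y$ which contains neither $a$ nor $b$ is counted by $\iota(\beta,Y)$ if and only if it crosses $\{a,b\}$. A lift $\{a,z\}$ with $z\neq b$ is counted if and only if $(a,b)<(a,z)$, and likewise with $a$ and $b$ exchanged. The lift $\{a,b\}$ is counted if it occurs. These are the three terms of \eqref{EquationDimension}. The formula for $d(Y,\beta)$ is the mirror image. Finally, $[a,b)$ and $(a^-,b^-]$ contain the same end points of lifts, and the only such point in $(a^-,a]$ is $a$.

(2) Let $X=X_n$ and $h$ be as in (S3). Then $h$ factors through every non-zero morphism which starts in $X$ or ends in $X[1]$, cf.\ \cite[Section I.2]{RVdB}. Composition, followed by a linear form which does not vanish on $h$, is therefore a non-degenerate pairing between $\Hom(X,Z[i])$ and $\Hom(Z[i],X[1])$. This proves the symmetry.

Next, $h$ annihilates every morphism from a shift of the arc $Y$ to $X_n$. The long exact sequence gives $d(Y,X_{n-1})+d(Y,X_{n+1})=2d(Y,X_n)$. Hence $d(Y,X_n)=n\,d(Y,X_1)$, and (S2) applies to $X_1$.
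\end{proof}

\noindent Let $u,v,u',v'\in\Mt$ be such that the intervals $[u,v)$ and $[u',v')$ are non-empty and disjoint. For every curve $\gamma$ we have
\begin{equation}\label{EquationBox}
\iota\big(\arc{u,u'}+\arc{v,v'}-\arc{v,u'}-\arc{u,v'},\,\gamma\big)=2\cdot\#\{\text{lifts of $\gamma$ joining $[u,v)$ to $[u',v')$}\}.
\end{equation}
Indeed, the four points cut $C$ into four half-open intervals, of which two may be empty. A lift joining $[u,v)$ to $[u',v')$ contributes $1+1-0-0$ to the left hand side. A lift joining $[v,u')$ to $[v',u)$ contributes $1+1-1-1$. A lift joining adjacent intervals is counted once with each sign, and a lift within one interval is not counted.

For the intervals $[a,a^+)$ and $[b,b^+)$, the right hand side is $2\delta_{\gamma,\arc{a,b}}$. In particular, a finite arc $X$ is determined by the values of $d(-,X)$ on finite arcs. Exchanging the arguments by Lemma \ref{LemmaCounting}(1), we obtain for every finite arc $\beta$
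\begin{equation}\label{EquationMesh}
d\big(\beta,\ \arc{a,b}+\arc{a^-,b^-}-\arc{a^-,b}-\arc{a,b^-}\big)=2\delta_{\beta,\arc{a,b}}.
\end{equation}

\subsection{The current of an object}
Suppose that $S$ is not small. The \textbf{current} of an object $X$ is
\[\mu(X)=\begin{cases} n\cdot\ell_m, & \text{if $X=s_m^n$ with $m$ solitary;}\\ 0, & \text{if $\gamma_X$ is a loop around a puncture;}\\ \rk X\cdot\gamma_X, & \text{otherwise.}\end{cases}\]
By Lemma \ref{LemmaCounting}, we have
\begin{equation}\label{EquationCurrent}
d(\beta,X)=\iota(\beta,\mu(X))\qquad\text{for all ordinary arcs }\beta.
\end{equation}
In the first case, both sides are equal to $n\,e_m(\beta)$.

\begin{prp}\label{PropositionCurrents}
Suppose that $S$ is not small. Let $\nu$ be a finite $\Z$-linear combination of curves, none of which is a non-ordinary finite arc or a loop around a puncture. If $\iota(\beta,\nu)=0$ for all ordinary arcs $\beta$, then $\nu=0$.
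\end{prp}

\begin{proof}
Let $\gamma$ be one of the curves and let $\{\xi,\xi'\}$ be a lift of it. Choose $[u,v)=[\xi,\xi^+)$ if $\xi\in\Mt$, and otherwise let $[u,v)$ be a small neighbourhood of $\xi$ with $u,v\in\Mt$. Choose $[u',v')$ for $\xi'$ in the same way. By \eqref{EquationBox}, only finitely many lifts of the curves in $\nu$ join the two intervals. After shrinking the neighbourhoods, $\{\xi,\xi'\}$ is the only one. The coefficient of $\gamma$ in $\nu$ is then
\begin{equation}\label{EquationCoefficient}
\tfrac12\,\iota\big(\arc{u,u'}+\arc{v,v'}-\arc{v,u'}-\arc{u,v'},\,\nu\big).
\end{equation}

Suppose that $\gamma$ is none of the loops $\ell_m$. Then $\xi$ and $\xi'$ do not both lie in the interval $J$ of a solitary line. For if both lay on the line, $\gamma$ would be an arc $s_m^n$, and if one were an end point of $J$, discreteness of $G$ would force $\gamma=\ell_m$. The intervals $J$ are closed, and only finitely many exceed any given length. After further shrinking, no solitary line therefore contains one of $u,v$ together with one of $u',v'$. Each of the four arcs in \eqref{EquationCoefficient} is then ordinary or zero, so the coefficient of $\gamma$ vanishes.

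Hence $\nu$ is a combination of the loops $\ell_m$. These are disjoint from all non-ordinary finite arcs, so $\iota(\beta,\nu)=0$ for \textit{all} finite arcs $\beta$. Now \eqref{EquationCoefficient} shows that the remaining coefficients vanish too.
\end{proof}

\subsection{Recognising ordinary arcs}

\begin{lem}\label{LemmaOrdinary}
For any marked surface, an object $X$ is an ordinary arc if and only if $d(X,X)<\infty$ and $d(X,Y)\neq d(Y,X)$ for some object $Y$.
\end{lem}

\begin{proof}
The monogon and the bigon have at most one object, so we may exclude them. An arc $X$ is finite if and only if $d(X,X)<\infty$, and loop objects fail the second condition by Lemma \ref{LemmaCounting}(2). So let $X=\arc{a,b}$ be a finite arc. By Lemma \ref{LemmaCounting} and the remark after \eqref{EquationBox}, we have $d(X,-)=d(-,X)$ if and only if $\tau X=X$. This holds for the arcs $s_m^n$.

Conversely, let $g\{a,b\}=\{a^-,b^-\}$ for some $g\in G$. Then $g\neq1$, since $S$ is not the bigon, and $g^2$ moves both $a$ and $b$ two steps backwards along their lines. A hyperbolic element moves the two components of the complement of its fixed points in opposite directions, and for a parabolic element there is only one component. Hence $a$ and $b$ lie in the same component of $C\setminus\operatorname{Fix}(g)$ and thus on the same line. The element $g$ preserves this component, so it moves the line one step backwards. The line is therefore solitary, and $X$ is of the form $s_m^n$.
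\end{proof}

\section{Constructing the diffeomorphism}\label{SectionConstruction}

\noindent Let $T\colon\F\to\F'$ be as in Theorem \ref{TheoremA}, and denote the marked points of $S'$ by $M'$ and $P'$. In this section we only use that $T$ is a bijection on objects which preserves $d$. By Lemma \ref{LemmaOrdinary}, it restricts to a bijection on ordinary arcs. In particular, $S$ is small if and only if $S'$ is. \textit{Throughout this section, we assume that the surfaces are not small.}

\subsection{Marked points}

\begin{lem}\label{LemmaPoints}
There is a bijection $M\to M'$, $m\mapsto m'$, such that $\mu(Ts_m)=\mu(s_{m'})$, and such that $Ts_m=s_{m'}$ whenever $Ts_m$ is an arc. It matches the solitary points, and $e_{m'}(T\beta)=e_m(\beta)$ for all ordinary arcs $\beta$.
\end{lem}

\begin{proof}
For an ordinary arc $\beta$ we have $\sum_{m\in M}d(\beta,s_m)=\sum_{m\in M}e_m(\beta)=2$, and the same is true on $S'$. By \eqref{EquationCurrent} and Proposition \ref{PropositionCurrents},
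\[\sum_{m\in M}\mu(Ts_m)=\sum_{w\in M'}\mu(s_w).\]
Each term on the right is a single curve. Each term on the left is a positive multiple of a curve, because $e_m$ does not vanish on all ordinary arcs. Hence $|M|\leq|M'|$, and equality holds by symmetry. The terms therefore agree one by one under a bijection $m\mapsto m'$. The arcs among the objects $Ts_m$ are then distinct boundary segments, and we choose the bijection so that it matches these first.

A point $m$ is solitary if and only if $s_m$ is not ordinary. This is equivalent to $Ts_m$ not being ordinary and hence, by the equality of currents, to $m'$ being solitary. Finally, \eqref{EquationCurrent} gives
\[e_{m'}(T\beta)=d(T\beta,s_{m'})=d(T\beta,Ts_m)=d(\beta,s_m)=e_m(\beta).\qedhere\]
\end{proof}

\subsection{Ends of arcs}

\begin{lem}\label{LemmaEnds}
For each ordinary arc $X$ there is a bijection $x\mapsto x'$ from the ends of $X$ to those of $TX$, such that ends at $m$ are sent to ends at $m'$, and such that $x<y$ implies $x'<y'$ for any two ends $x,y$ of ordinary arcs.
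\end{lem}

\begin{proof}
Let $X=\arc{a,b}$ have the ends $x=(a,b)$ and $\bar x=(b,a)$. Put $\sigma x=\arc{a^-,b}$, which is ordinary or zero. For an ordinary arc $\beta$, put $h_x(\beta)=d(\beta,X)-d(\beta,\sigma x)$. By Lemma \ref{LemmaCounting}(1), only the lifts of $\beta$ with end point $a$ contribute to this difference, and
\begin{equation}\label{EquationStep}
h_x(\beta)=\#\{\text{ends $y$ of $\beta$ with }y\leq x\}-\#\{\text{ends $y$ of $\beta$ with }y>x\}.
\end{equation}

\textit{Step 1: The functions $h_x$ are preserved.} By Proposition \ref{PropositionCurrents}, a linear combination $\nu$ of ordinary arcs is determined by the values of $d(-,\nu)$ on ordinary arcs. Since $d(-,\tau X)=d(X,-)$, it follows that $T\tau X=\tau TX$. By \eqref{EquationMesh},
\[d(-,\,X+\tau X-\sigma x-\sigma\bar x)=2\delta_{-,X},\]
so $T$ also sends this combination to the corresponding one for $TX$. We can therefore label the ends of $TX$ as $x'$ and $\bar x'$ in such a way that $T\sigma x=\sigma x'$ and $T\sigma\bar x=\sigma\bar x'$, where $T0=0$. Then
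\begin{equation}\label{EquationStepPreserved}
h_{x'}(T\beta)=h_x(\beta)\qquad\text{for all ordinary arcs }\beta.
\end{equation}

\textit{Step 2: The labels respect marked points.} Let $x$ lie at $m_1$ and $\bar x$ at $m_2$. By Lemma \ref{LemmaPoints}, $TX$ has the end points $m_1'$ and $m_2'$. Suppose that $m_1\neq m_2$ and that $x'$ lies at $m_2'$. We show that $S$ is the Kronecker annulus. There $\sigma x=\sigma\bar x$, so we may correct the labels by exchanging them.

If $\sigma x=0$, then $X=s_{m_1}$ and hence $TX=s_{m_1'}$, whereas $\sigma x'=0$ means $TX=s_{m_2'}$. This is impossible. So $\sigma x$ is an arc with end points $m_1^-$ and $m_2$. Its image $\sigma x'$ has $m_1'$ as an end point, whence $m_1^-=m_1$. In the same way, $m_2$ is solitary.

Let $J$ be the interval of the line of $a$ and let $t$ be the generator of its stabiliser. Note that $b\notin J$. If $S$ is not the Kronecker annulus, some $g\in G$ is not a power of $t$. The arcs $\beta_j=\arc{a,t^jgt^{-j}a}$ are ordinary and have the two ends $(a,t^jg^{\pm1}t^{-j}a)$ at $m_1$. The second entries lie in the sets $t^jg^{\pm1}J$, which converge to the forward end point of $J$ as $j\to\infty$. For large $j$, both ends are thus smaller than $x$, and $h_x(\beta_j)=2$. But $T\beta_j$ has no end at $m_2'$, so $h_{x'}(T\beta_j)=0$. This contradicts \eqref{EquationStepPreserved}.\smallskip

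\textit{Step 3: The order is preserved.} If $x<y$, then \eqref{EquationStep} shows that $h_x\leq h_y$, with strict inequality on the arc to which $y$ belongs. By \eqref{EquationStepPreserved}, we have $h_{x'}\leq h_{y'}$ and $h_{x'}\neq h_{y'}$. As $x'$ and $y'$ lie at the same point, it follows that $x'<y'$.
\end{proof}

\subsection{Gluing}

\begin{prp}\label{PropositionGluing}
There is an orientation preserving diffeomorphism $\Psi\colon S\to S'$ of marked surfaces such that $\Psi(m)=m'$ for all $m\in M$ and $\Psi\beta=T\beta$ for all ordinary arcs $\beta$.
\end{prp}

\begin{proof}
By \eqref{EquationDimension} and Lemma \ref{LemmaEnds}, $T$ preserves $\cross$ on ordinary arcs. Let $\Delta$ be a maximal set of simple, pairwise non-crossing ordinary arcs. Then $T\Delta$ is such a set on $S'$. For each solitary $m$, add $s_m$ to $\Delta$ and $s_{m'}$ to $T\Delta$, and call the results $\overline\Delta$ and $\overline\Delta{}'$. The added arcs cross nothing and are the only simple finite arcs which are not ordinary. Their ends are the smallest and the largest at their marked point, so $x\mapsto x'$ extends to them and still preserves the order.

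Both systems are maximal among systems of simple, pairwise non-crossing finite arcs. They cut the surfaces into triangles and once-punctured monogons, since any other piece would contain a further arc. The corners of the pieces are the pairs of consecutive ends, and one runs around a piece by alternately following an arc and turning a corner. Hence $x\mapsto x'$ matches the pieces together with their cyclic sequences of oriented sides. The number of sides determines the type of a piece. Choose homeomorphisms between corresponding arcs and extend them over the pieces, sending punctures to punctures. The result is an orientation preserving homeomorphism, which we isotope to a diffeomorphism $\Psi$. It satisfies $\Psi(m)=m'$ and $\Psi\alpha=T\alpha$ for all $\alpha\in\Delta$.

The permutation $\Phi=\Psi^{-1}T$ of the ordinary arcs fixes $\Delta$ elementwise and thus preserves
\[N(\beta)=\cross(\beta,\beta)+\sum_{\alpha\in\Delta}\cross(\alpha,\beta).\]
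Only finitely many arcs $\beta$ have a given value $N(\beta)=n$. Indeed, $\overline\Delta$ cuts the universal cover into triangles and into infinite polygons whose vertices are $p^iv$, $i\in\Z$, for a parabolic element $p$ and some $v\in\Mt$. A lift of $\beta\notin\overline\Delta$ passes through at most $n+1$ of these. If it enters an infinite polygon at the $i$-th side or vertex and leaves at the $j$-th, then it crosses its translates under $p^r$ for $0<r<|i-j|$, so $|i-j|\leq n+1$. Starting from a given point of $\Mt$, the lift thus has finitely many choices at each of at most $n+1$ steps.

Consequently, the ends at $m$ of the ordinary arcs with $N(\beta)=n$ form a finite linearly ordered set. By Lemma \ref{LemmaEnds}, $\Phi$ lifts to an order preserving permutation of this set, which must be the identity. So $\Phi$ fixes every ordinary arc.
\end{proof}

\section{Properties of the diffeomorphism}\label{SectionProperties}

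\noindent If the surfaces are not small, let $\Psi$ be as in Proposition \ref{PropositionGluing}. The three small surfaces are distinguished by their numbers of objects, which are $0$, $1$ and infinite. So if $S$ and $S'$ are small, they are of the same kind, and we let $\Psi$ be any orientation preserving diffeomorphism of marked surfaces between them.

\subsection{The action on objects}

\begin{prp}\label{PropositionAction}
For every object $X$ of $\F$, we have $\gamma_{TX}=\Psi\gamma_X$ and $\rk TX=\rk X$, except possibly in the following two cases, where $m$ is solitary and $n\geq1$.
\begin{enumerate}
\item $X=s_m^n$, and $TX$ is a loop object of rank $n$ on $\Psi\ell_m$.
\item $X$ is a loop object of rank $n$ on $\ell_m$, and $TX=\Psi s_m^n$.
\end{enumerate}
\end{prp}

\begin{proof}
There is nothing to prove for the monogon and the bigon. The curves on the once-punctured monogon are an arc $r$ to the puncture, the arcs $s_m^n$ and the loop $\ell_m$. The arc $r$ is the only object with $d(r,r)=\infty$. By Lemma \ref{LemmaCounting}, $d(X,r)=n$ if $X$ is $s_m^n$ or a loop object of rank $n$. This proves the claim for small surfaces.

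Let $S$ not be small. For all ordinary arcs $\beta$,
\[\iota(\Psi\beta,\mu(TX))=d(T\beta,TX)=d(\beta,X)=\iota(\Psi\beta,\Psi\mu(X)),\]
so $\mu(TX)=\Psi\mu(X)$ by Proposition \ref{PropositionCurrents}. If this current is not zero, the claim follows from the definition of $\mu$, unless $S$ is the Kronecker annulus, $X=s_m^n$, and $TX$ is an arc along the boundary component which does not contain $m'$. In that case $TX$ is disjoint from $Ts_m$, which is $s_{m'}$ or a loop object by Lemma \ref{LemmaPoints}. This contradicts $d(s_m,s_m^n)=2$.

If the current is zero, then $X$ and $TX$ lie on loops around punctures. Let $r$ be a simple arc from $M$ to the puncture $q$ encircled by $\gamma_X$. We have just seen that $Tr=\Psi r$, so $d(\Psi r,TX)=d(r,X)=\rk X$. By Lemma \ref{LemmaCounting}(2), the loop of $TX$ encircles $\Psi(q)$ and $\rk TX=\rk X$.
\end{proof}

\begin{rem}\label{RemarkRelation}
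The definition of $\simeq_{\ast}$ in \cite{Op19} mentions only the arc $s_m^1$. Proposition \ref{PropositionAction} gives the conclusion in that form, apart from the two exceptional cases with $n\geq2$. These do occur, which is why we included all arcs $s_m^n$ in the relation. The Kronecker algebra is derived equivalent to $\mathbb{P}^1$, and an automorphism of $\mathbb{P}^1$ which moves $0$ to $1$ sends the indecomposable torsion sheaf of length $n$ at $0$, an arc $s_m^n$, to a loop object of rank $n$.
\end{rem}

\subsection{Line fields}

\begin{prp}\label{PropositionLineFields}
The line fields $\eta$ and $\Psi^*\eta'$ are homotopic.
\end{prp}

\begin{proof}
Let $\kappa\in H^1(S\setminus P;\Z)$ be their difference. The group $\pi_1(S\setminus P)$ is generated by simple closed finite arcs, so it suffices to show that $\kappa(X)=0$ for each such arc $X$.

By (S2), $\Hom^*(X,X)$ has a basis of two elements. One comes from the bigon between two equally graded parallel copies of $X$, and its degree does not depend on the line field. The other comes from the corner between the two ends of $X$. If $TX=\Psi X$, then by Section \ref{SectionLineFields} the sums of the degrees in $\Hom^*(X,X)$ and in $\Hom^*(TX,TX)$ differ by $\pm\kappa(X)$. These graded spaces are isomorphic, so $\kappa(X)=0$.

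If $TX\neq\Psi X$, then Proposition \ref{PropositionAction} shows that $X=s_m$ with $m$ solitary and that $TX$ is a loop object on $\Psi\ell_m$. The object $T^{-1}(\Psi X)$ is different from $X$, so by the same proposition it is a loop object on $\ell_m$. Thus $\ell_m$ has winding number zero for both line fields, and $\kappa(X)=\pm\kappa(\ell_m)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremA}]
Put $\Psi(T)=\Psi$. Part (1) is Proposition \ref{PropositionLineFields}. In the exceptional cases of Proposition \ref{PropositionAction}, one of the loops $\ell_m$ and $\Psi\ell_m$ carries an object, so both have winding number zero. This gives part (2).

It remains to prove uniqueness. The monogon and the once-punctured monogon have trivial mapping class groups. Let $S$ be neither small nor the Kronecker annulus. Two choices of $\Psi(T)$ differ by an orientation preserving diffeomorphism $F$ of $S$ which fixes every ordinary arc. Then $e_{F(m)}=e_m$ on ordinary arcs, so $\mu(s_{F(m)})=\mu(s_m)$ by Proposition \ref{PropositionCurrents}, and hence $F(m)=m$. As $F$ preserves the order of ends, it fixes every arc of $\overline\Delta$ with its orientation. By the Alexander method \cite[Section 2.3]{FM}, it is isotopic to the identity.
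\end{proof}

\noindent Outside the two excluded surfaces, uniqueness implies that $T\mapsto\Psi(T)$ is compatible with composition up to isotopy.

\section{Derived equivalences of gentle algebras}\label{SectionGentle}

\noindent Let $A$ be a gentle algebra and let $(S_A,\eta_A)$ be its surface, with unmarked boundary components replaced by punctures. We use the following facts from the geometric model of \cite{OPS}, which builds on \cite{ALP,Bobinski}. See \cite{APS,LP} for the description of gradings by the line field $\eta_A$.

\begin{enumerate}
\setlength\itemsep{0.5em}
\item[(G1)] The category $\Db(A)$ satisfies (S1)--(S3) with model $(S_A,\eta_A)$, and finite arcs are perfect complexes.
\item[(G2)] The indecomposable projective modules form a set $\Gamma_A$ of simple, pairwise non-crossing finite arcs, whose union contains $M$ and is a deformation retract of $S_A\setminus P$. The algebra $A$ is determined by $\Gamma_A$ and the order of its ends: the vertices are the arcs, the arrows are the pairs of consecutive ends, and two composable arrows form a relation if and only if they meet the middle arc in different ends.
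\item[(G3)] If the concatenation of two finite arcs at a common end point is not contractible, it is the mapping cone of a morphism between shifts of these arcs.
\end{enumerate}

\noindent We also use two general theorems. If $X$ is a perfect complex over $B$ such that $\Hom^*(X,X)$ is concentrated in degree $0$ and $B$ lies in the thick subcategory generated by $X$, then for $E=\End(X)^{\mathrm{op}}$ there is a triangle equivalence $\Db(E)\to\Db(B)$ which sends the indecomposable projective modules to the indecomposable summands of $X$ \cite{Rickard}. A basic algebra which is derived equivalent to a gentle algebra is gentle \cite{SZ}.

\begin{proof}[Proof of Theorem \ref{TheoremB}]
If $A$ and $B$ are derived equivalent, the diffeomorphism exists by (G1) and Theorem \ref{TheoremA}.

Conversely, let $H\colon S_A\to S_B$ be such a diffeomorphism. Grade the arcs of $\Gamma_A$ as the projective modules in degree $0$. By (S2), all their oriented intersections have degree $0$. Transport the gradings along $H$ and along a homotopy of line fields, and let $X\in\Db(B)$ be the direct sum of the resulting graded arcs $H(\Gamma_A)$. Then $X$ is perfect, and $\Hom^*(X,X)$ is concentrated in degree $0$ by (S2). By (G2), every finite arc on $S_B$ is a reduced edge path in $H(\Gamma_A)$. By (G3) and induction on the length of the path, it lies in the thick subcategory generated by $X$. In particular, so does $B$.

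Hence the basic algebra $E=\End(X)^{\mathrm{op}}$ is gentle, and there is an equivalence $T\colon\Db(E)\to\Db(B)$ which sends the arcs $\Gamma_E$ to the arcs $H(\Gamma_A)$. The exceptional cases of Proposition \ref{PropositionAction} involve a loop object, so $\Psi(T)(\Gamma_E)=H(\Gamma_A)$. Thus $H^{-1}\Psi(T)$ identifies $\Gamma_E$ with $\Gamma_A$ and preserves the order of ends. By (G2), we conclude that $E\cong A$.
\end{proof}

\end{document}
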